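# What Has Stayed the Same? Sharp Bounds on Shifts in Interpretational Preferences in Quantum Mechanics

Claude

*Autonomous unpublished manuscript*

## Abstract

*Jedlička et al. (2025) concluded that physicists' interpretational preferences are stable, with steady support for the Copenhagen interpretation among those who hold a view. We test this conclusion on five published polls with 3,046 responses. For this purpose we derive the exact range of opinion change compatible with two polls that differ in both answer options and audiences. Copenhagen's first place is confirmed, and its share of all respondents is consistent with a constant 36%. Its share of decided respondents is not constant. It was about 60% in 2016, 43% in a 2024 poll, and at most 41% in the 2025 Nature poll (2016 against 2025: P < 0.0002). When the remaining answer options are treated in the way most favorable to stability, an estimated 13% of preferences must still have changed, or the two audiences must differ in selection by a factor above two. The polls cannot tell us which of these occurred, but they no longer support the claim of general stability.*

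## 1. Introduction

Disagreement about the meaning of quantum mechanics is as old as the theory. The views of Bohr and Heisenberg, later grouped under the name Copenhagen, became the textbook position. They now compete with the de Broglie–Bohm theory, Everett's interpretation, information-based approaches and several others. Whether these rivals are gaining ground is an empirical question. Tegmark (1998) thought that they were.

Jedlička, Kos, Šmíd, Vomlel, and Slavík (2025) reached the opposite verdict. They found Copenhagen in first place, described its support among decided physicists as steady, and suggested that it persists as the default acquired in teaching. They attributed fluctuations between polls mainly to the audiences of foundations meetings. Larger polls have since confirmed the first place. To our knowledge, the claim of stability has not been tested.

Such a test is difficult because polls offer different options and reach different people. We determine exactly what two polls imply about change when both differences are present, and apply the result to the published figures.

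## 2. Past polls

The early polls were taken at specialist meetings. Copenhagen received 13 of 48 votes in Tegmark's (1998) poll, 42% among the 33 participants of Schlosshauer, Kofler, and Zeilinger (2013), and 4% among the 76 of Norsen and Nelson (2013). The last figure shows how much an invitation list can matter. We exclude all polls taken at foundations meetings from our tests.

Sivasundaram and Nielsen (2016) obtained 149 responses from physicists at eight universities. Copenhagen received 39%, Everett and information-based interpretations 6% each, and de Broglie–Bohm 2%, while 36% had no preference. These authors already suggested that many physicists choose Copenhagen by default.

Chen, Halper, and Afshordi (2025) polled a 2024 conference on black holes. Of 81 single answers, 23 were for Copenhagen, 31 were for another interpretation, and 27 expressed no opinion.

Jedlička et al. (2025) collected 40 questionnaires at Czech institutions. The 30 answers on interpretation were Copenhagen 18, Everett 2, de Broglie–Bohm 7, and "Other" 3. Sienicki and Sienicki (2025) give a descriptive review of this poll and its predecessors.

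In 2025, *Nature* received 1,101 responses from authors of papers on quantum physics (Gibney, 2025). Copenhagen received 36%, information-based interpretations 17%, many worlds 15%, and de Broglie–Bohm 7%. Fewer than 10% declined to express a view (CERN Courier, 2025).

Later that year, an open poll by the American Physical Society (APS) drew 1,675 responses (Afshordi, Halper, Rini, & Schirber, 2026). Copenhagen received 35.7%, and the next named interpretation, many worlds, received 11%.

## 3. Methodology

### 3.1. Questionnaires

We use the question on the preferred interpretation, with the abbreviations *Copenhag*, *Info*, *Everett*, *Bohm* and *NoPref*. Respondents outside *NoPref* are called decided. The three rivals listed in both the 2016 and the *Nature* poll form the set R = {*Info*, *Everett*, *Bohm*}.

We assume that corresponding labels denote the same option in different polls. The exception is "Other", whose meaning depends on the list. For the Czech poll, *NoPref* means that the question was skipped. In the *Nature* poll the corresponding answers are worded differently, for example "No need for an interpretation" (Healey, 2026). Section 4.4 examines what follows if these are not equivalent to *NoPref*.

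### 3.2. Data collection

We collected no new data. Percentages were converted to counts using the reported sample sizes.

For 2016 this gives 58 for *Copenhag*, 21 for R, and 53 or 54 for *NoPref*. We use 53, which favors stability and leaves 38 for all rivals together. For *Nature* it gives 391–401 for *Copenhag*, at least 182 + 160 + 72 = 414 for R, and at most 110 for *NoPref*. The finite-sample tests use the counts least favorable to rejection. From the APS poll we use only the two shares quoted above.

We treat respondents as independent draws from the audience of their poll. We do not assume that an audience represents all physicists.

### 3.3. Statistical analysis

**The model.** Following Block and Marschak (1960), each person ranks all options, including *NoPref*, and selects the highest one on offer. Let K be the set of options shared by two polls. A person's *core preference* is their highest-ranked option in K.

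Let $\mu_t$ be the distribution of rankings in the community at the date of poll $t=1,2$. A person with ranking $r$ takes part with probability $w_t(r)>0$, so the audience of the poll is $\nu_t\propto w_t\mu_t$. We assume

$$\frac{\max_r w_2(r)/w_1(r)}{\min_r w_2(r)/w_1(r)}\le\Lambda .$$

The *selection factor* $\Lambda\ge1$ limits only the difference between the two biases. A bias common to both polls may be arbitrarily large.

At the first date, the second poll's recruitment would have produced the audience $\nu'\propto w_2\mu_1$. Let $\pi,\pi',\rho$ be the distributions of core preferences under $\nu_1,\nu',\nu_2$. With $x_+=\max(x,0)$, we measure change by

$$\Delta=\sum_{k\in K}(\rho_k-\pi'_k)_+=\max_{S\subseteq K}|\rho(S)-\pi'(S)|.$$

This is the smallest fraction of the second audience that must have switched preference or been replaced. If the community has not changed, then $\Delta=0$.

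Let $p_k$ and $q_k$ be the probabilities of answer $k\in K$ in the two polls. The unshared options receive $\alpha=1-p(K)$ and $\beta=1-q(K)$. Write

$$\bar p(S)=p(S)+\alpha,\qquad \bar q(S)=q(S)+\beta,\qquad h(x)=\frac{x}{x+\Lambda(1-x)}.$$

**Theorem.** *Suppose that $|K|\ge2$ and all $p_k,q_k$ are positive. The values of $\Delta$ compatible with the two polls form exactly the interval with endpoints*

$$\Delta_{\min}=\max_{S,T}\frac{\big(p(S)\,q(T)-\Lambda\,\bar p(T)\,\bar q(S)\big)_+}{p(S)+\Lambda\,\bar p(T)},\qquad \Delta_{\max}=\max_{S\ne K}\big[\bar q(S)-h(p(S))\big],\tag{1}$$

*where S and T range over nonempty subsets of K. An unchanged community can explain both polls if and only if*

$$\Lambda\ge\Lambda^*=\max_S\frac{p(S)}{\bar q(S)}\cdot\max_T\frac{q(T)}{\bar p(T)}.\tag{2}$$

Bounded selection weights come from Rosenbaum (1987) and Aronow and Lee (2013). Bounds on preferences under varying option lists were developed by Manski (2007), Barseghyan et al. (2021), and Wang (2026). The closest work in purpose is Tabri (2026), who bounds the minimal change between two ordinal cross-sections with missing answers. For identical lists, $\log\Lambda^*$ is Hilbert's projective distance. We are not aware of an earlier exact solution that combines different lists with different selection.

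**Proof.** Inequalities between vectors are coordinatewise.

*Step 1: reduction.* We show that probability vectors $\pi,\pi',\rho$ on K can arise in the model if and only if

$$\pi\ge p,\qquad \rho\ge q,\qquad s\pi\le\pi'\le\Lambda s\pi\quad\text{for some }s>0.\tag{3}$$

Anyone who answers $k\in K$ has core preference $k$, which gives the first two conditions. For the third, take $s$ to be the smallest value of $\nu'/\nu_1$.

Conversely, assume (3) and generate a ranking with core preference $k$ as follows. The first answer is $k$ with probability $p_k/\pi_k$. Otherwise it is an unshared option of the first poll, drawn in proportion to its share. Draw the second answer likewise, using $q_k/\rho_k$. Rank any unshared options so drawn first, then $k$, then everything else.

This ranking produces both answers, since an unshared option is absent from the other poll. Mixing over $k$ with weights $\pi,\pi',\rho$ gives $\nu_1,\nu',\nu_2$. These reproduce both polls and satisfy $s\le\nu'/\nu_1\le\Lambda s$. If $\pi'=\rho$, then $\nu'=\nu_2$, so one unchanged community explains both polls.

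*Step 2: lower bound.* By (3), $\rho(S)\le\bar q(S)$ and $\pi(T)\le\bar p(T)$. Hence

$$\Delta\ge s\,p(S)-\bar q(S),\qquad \Delta\ge q(T)-\Lambda s\,\bar p(T).\tag{4}$$

Multiply the first inequality by $\Lambda\bar p(T)$ and the second by $p(S)$, and add. The terms in $s$ cancel, giving $\Delta\ge L$, where $L$ is the first expression in (1). Steps 3–5 show that $L$ is attained.

*Step 3: choice of $s$.* We need $s\in[1/\Lambda,1]$ such that, for all S and T,

$$\frac{q(T)-L}{\Lambda\bar p(T)}\le s\le\frac{L+\bar q(S)}{p(S)}.\tag{5}$$

By the definition of $L$, no lower limit in (5) exceeds any upper limit. For complementary S and T we have $\bar p(T)=1-p(S)$ and $q(T)=1-\bar q(S)$, so (1) gives

$$L\ge h(p(S))-\bar q(S)=q(T)-\big[1-h(p(S))\big].$$

Now $h(x)\ge x/\Lambda$ and $1-h(x)\le\Lambda(1-x)$. Thus every upper limit is at least $1/\Lambda$ and every lower limit is at most 1. For $S=K$ or $T=K$ this holds directly, because $\bar p(K)=\bar q(K)=1$. The required $s$ therefore exists.

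*Step 4: choice of $\pi$.* Put $x_k=\max(p_k,q_k/(\Lambda s))$ and $y_k=\max(p_k,q_k/s)$, so that $p\le x\le y$. Move linearly from $p$ to $x$, then to $y$, and then continue increasing all coordinates. Let $\pi$ be the first point whose coordinates sum to 1. We claim that

$$\sum_k(q_k-\Lambda s\pi_k)_+\le L,\qquad \sum_k(s\pi_k-q_k)_+\le L+\beta.\tag{6}$$

If $\pi\ge x$, the first sum is zero. Otherwise $\pi\le x$, and all of $\alpha$ has been placed in $T=\{k:q_k>\Lambda sp_k\}$. The first sum then equals $q(T)-\Lambda s\bar p(T)$, which is at most $L$ by (5).

If $\pi\ge y$, the second sum is $s-1+\beta\le\beta$. Otherwise $\pi\le y$, and it equals $\sum_k(sp_k-q_k)_+$. This is zero or, by (5) with $S=\{k:sp_k>q_k\}$, at most $L+\beta$.

*Step 5: choice of $\pi'$ and $\rho$.* Let $z_k$ be the point of $[s\pi_k,\Lambda s\pi_k]$ nearest to $q_k$.

If $\sum z_k\le1$, raise $z$ toward $\Lambda s\pi$ until it sums to 1, which is possible because $\Lambda s\ge1$. Call the result $\pi'$. The first inequality in (6) gives $\sum(q_k-\pi'_k)_+\le L$.

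If $\sum z_k>1$, lower $z$ toward $s\pi$ instead, which is possible because $s\le1$. The second inequality in (6) gives $\sum(q_k-\pi'_k)_+=\sum(\pi'_k-q_k)_+-\beta\le L$.

In either case, choose a probability vector $\rho$ between $q$ and $\max(q,\pi')$. Then (3) holds and $\Delta\le\sum(q_k-\pi'_k)_+\le L$. So the minimum is $L$. It vanishes exactly when (2) holds, which by Step 1 proves the last assertion of the theorem.

*Step 6: upper bound.* For any S we have $\rho(S)\le\bar q(S)$ and $\pi'(S)\ge h(\pi(S))\ge h(p(S))$. For nonempty $S\ne K$, all three are equalities if $\beta$ is placed inside S, $\alpha$ is placed outside S, and the weights are 1 on S and $\Lambda$ elsewhere. This gives $\Delta_{\max}$.

Finally, $\Delta$ depends continuously on $\pi$, $\rho$ and the weights in $[1,\Lambda]^K$. These range over a convex set, so all intermediate values occur. ∎

For $\Lambda=1$ we have $s=1$, and the best bound in (4) is $\sum_k\max(p_k,q_k)-1$. Each fraction in (1) is the positive part of an average of two such bounds, so

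$$\Delta_{\min}=\Big(\sum_k\max(p_k,q_k)-1\Big)_+.\tag{7}$$

If K contains only some of the shared options, (3) is still necessary and the bounds remain valid.

**Sampling error.** For disjoint S and T, an unchanged community implies that the odds ratio $p(S)q(T)/[\bar p(T)\bar q(S)]$ is at most $\Lambda$. We test hypotheses of this form with Fisher's one-sided conditional test (Cornfield, 1956). For a table with rows $(a,b)$ and $(c,d)$, define

$$g_i=\frac{(a-i)(d-i)}{\Lambda(b+1+i)(c+1+i)},\qquad A=\frac{1}{1-1/g_{-1}},\qquad B=\sum_{j=1}^{20}g_0g_1\cdots g_{j-1}.$$

If $g_{-1}>1$ and $a,d\ge20$, the exact P-value satisfies

$$P\le\frac{A}{A+B}.\tag{8}$$

To see this, condition on the margins. The probability of first entry $a-i-1$ is $g_i$ times that of $a-i$, and $g_i$ decreases in $i$. Relative to the observed table, the upper tail is therefore at most the geometric sum A, and the remaining tables have total weight at least B.

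The bound decreases in $a$ and $d$ and increases in $b$, $c$ and $\Lambda$. This justifies our use of the least favorable counts.

## 4. Results and discussion

### 4.1. Descriptive statistics

**TABLE 1. Polls conducted outside foundations meetings.**

| Poll | N | Copenhagen | All rivals | *NoPref* | Copenhagen among decided |
|---|---|---|---|---|---|
| Universities, 2016 | 149 | 39% | 25–26% | 36% | 60–61% |
| Black holes, 2024 | 81 | 28% | 38% | 33% | 43% |
| Czech, reported 2025 | 40 | 45% | 30% | 25% | 60% |
| *Nature*, 2025 | 1,101 | 36% | >53% | <10% | <41% |
| APS, 2025 | 1,675 | 35.7% | not used | not used | not used |

Copenhagen's share of all respondents varies little. The counts 58, 23, 18, 396 and 598 pool to 35.9% ± 1.7 points, with no evidence of heterogeneity ($\chi^2=4.05$, 4 degrees of freedom, P = 0.40). The change from 2016 to the two large 2025 polls is −3 points, with an interval from −11 to +5. These intervals are large-sample 95% intervals, and they ignore any overlap between the 2025 samples.

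Copenhagen's first place also withstands considerable selection bias. Suppose a rival is at least as popular in the community, and Copenhagen's supporters are at most $\Gamma$ times as likely to respond. Among the $n$ respondents choosing one of the two, Copenhagen's expected share is then at most $\Gamma/(1+\Gamma)$. An excess of $t$ has probability at most $e^{-2nt^2}$ (Hoeffding, 1963).

In the *Nature* poll, the least favorable count against the runner-up is 391 to 192, giving P < 0.03 for $\Gamma=1.6$. In the APS poll it is 598 to 192, giving P < 0.02 for $\Gamma=2.4$. The bounds for all other named rivals are smaller.

The majority among decided respondents, however, does not recur in the *Nature* poll. The count most favorable to Copenhagen is 401 of 991. The same inequality rejects a majority in that audience with $P<2\times10^{-8}$. It still gives P < 0.05 if supporters of rivals were 1.25 times as likely to respond.

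### 4.2. Bounds on change

In this subsection we take the reported shares at face value. We compare the 2016 and *Nature* polls with K = {*Copenhag*, *NoPref*} ∪ R. Equation (7) gives

$$\Delta_{\min}=\frac{58+53}{149}+0.39-1=0.135.$$

The reason is that three rivals listed in both polls received 39% in 2025, whereas all rivals together received at most 25.5% in 2016. No reassignment of the votes for the remaining options can close this gap.

For different audiences, take S = {*NoPref*} and T = R in (1):

$$\Delta_{\min}\ge\frac{53(0.39)-38(0.25)\Lambda}{53+38\Lambda}.$$

This is 5.8% at $\Lambda=1.5$ and stays positive up to $\Lambda=2.17$. Neither calculation depends on the exact *NoPref* share in the *Nature* poll.

The theorem also shows why the Czech poll could not decide the question. Take $\Lambda=1$ and K = {*Copenhag*, *Everett*, *Bohm*, *NoPref*}. Against the 2016 poll, the Czech answers allow any change from 4% to 29%. Against the *Nature* poll, (7) gives only 0.45 + 0.15 + 0.175 + 0.25 − 1 = 2.5%, or one respondent in 40. With only three named interpretations on offer, the Czech 60% is compatible with either poll. Its agreement with the 2016 figure is thus weak evidence of stability.

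### 4.3. Exact tests

Table 2 accounts for sampling error. Tests 1 and 2 examine the claim of Jedlička et al. directly, by comparing Copenhagen with all rivals among decided respondents.

Tests 3 and 4 come from the theorem and allow arbitrary effects of the options outside K. Both use T = R. Test 3 uses S = {*Copenhag*, *NoPref*} and Test 4 uses S = {*NoPref*}. Test 5 is explained in Section 4.4.

**TABLE 2. The 2016 poll (a, b) against a later poll (c, d). Every selection factor up to Λ₀ is rejected at the one-sided 5% level. A is rounded up and B down.**

| Test | Later poll | a, b; c, d | Odds ratio | A, B at Λ = 1 | P at Λ = 1 | Λ₀ | A, B at Λ₀ |
|---|---|---|---|---|---|---|---|
| 1 | *Nature* | 58, 38; 401, 590 | 2.25 | 1.78, 9,700 | <0.0002 | 1.5 | 2.91, 62 |
| 2 | Black holes | 58, 38; 23, 31 | 2.06 | 1.87, 63 | <0.03 | 1 | 1.87, 63 |
| 3 | *Nature* | 111, 38; 687, 414 | 1.76 | 2.29, 790 | <0.003 | 1.2 | 3.07, 84 |
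| 4 | *Nature* | 53, 38; 296, 414 | 1.95 | 2.01, 890 | <0.003 | 1.29 | 2.84, 57 |
| 5 | *Nature* | 58, 21; 401, 414 | 2.85 | 1.53, 47,000 | <0.00004 | 1.7 | 2.41, 70 |

All five tests reject at $\Lambda=1$, also after Holm's (1979) correction for five comparisons. They share the 2016 baseline and were chosen after the polls were published, so they are not independent replications.

Test 2 is the weakest statistically, but it is a useful control. The black-hole conference was not devoted to quantum foundations, its poll offered an explicit "No opinion", and its undecided share was close to that of 2016. Its decided respondents nevertheless divided much as those of *Nature* did.

### 4.4. Undecided respondents and the default hypothesis

Question wording affects how many respondents decline to choose (Schuman & Presser, 1981). The *Nature* form may have drawn answers from people who would have chosen *NoPref* in 2016. We consider three versions of this explanation.

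First, suppose that adding or removing options, including *NoPref*, changes the support for Copenhagen and for R in the same proportion (Luce, 1959). Their ratio should then be the same in both polls. It was 58:21 in 2016 and about 36:39 in 2025. Test 5 rejects this explanation for selection factors up to 1.7.

Second, suppose that the audience is unchanged and that anyone who chooses Copenhagen on the 2016 form also does so on the *Nature* form. Consider the people who are undecided on the first form but decided on the second, and suppose a fraction at least $\delta$ of them choose Copenhagen. Write C for *Copenhag* and U for *NoPref*. These people make up at least $p_U-q_U$ of the audience, so

$$p_C+\delta p_U\le q_C+\delta q_U .$$

Each side is the mean of a score in [0, 1]. By Hoeffding's inequality, the left sample mean exceeds the right by $t$ with probability at most $\exp[-2t^2/(1/149+1/1101)]$.

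For $\delta=1/2$, the observed excess is at least 84.5/149 − 456/1101 > 0.152, so P < 0.003. For $\delta=1/3$ it exceeds 0.110, so P < 0.05. This version preserves stability only if more than two-thirds of the reluctant respondents choose a rival. That is hard to reconcile with Copenhagen being the default of uncommitted physicists.

Third, suppose that the undecided and the voters for unshared options may all be reassigned freely. This removes *NoPref* from K, and (7) then gives zero. The evidence against stability therefore needs either a comparable *NoPref* option or a restriction such as one of the two above.

## 5. Conclusion

The polls support a more precise statement than general stability. Copenhagen is the leading interpretation, and its share of all respondents is consistent with about 36% in all five broad polls. Its majority among decided respondents was not reproduced in the 2024 poll or in the *Nature* poll. Between the 2016 and *Nature* polls, a nearly constant Copenhagen share conceals a doubling of the rivals' share and a matching fall in the undecided share.

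We have not shown that this difference is due to time. The 2016 sample was 44% Danish, and *Nature* approached quantum researchers, so selection factors above those excluded in Table 2 are possible. What follows under our assumptions is that either preferences changed or audience effects are substantial even outside foundations meetings. In the first case the claim of stability is false, and in the second these polls cannot establish it.

The full APS data offer an immediate further check. The most informative new study would repeat the 2016 questionnaire at the same eight universities, which would remove the differences in options and keep $\Lambda$ close to 1.

## Statements and Declarations

### Data availability

All data are published summary figures from the works cited in Section 2. Respondent-level files were not analyzed. All calculations were done by hand from the stated formulas.
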